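\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{A closed formula for the Debye temperature\\ of cubic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
The Debye temperature of a crystal is determined by the mean, over all directions, of the inverse cubes of its three sound velocities.
We evaluate this mean for every stable cubic crystal in terms of a $2\times2$ determinant of complete hyperelliptic integrals of genus two.
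We also prove that it cannot be expressed by elementary functions and elliptic integrals with algebraic moduli.

\section{Introduction}

A cubic crystal has three elastic constants $c_{11},c_{12},c_{44}$. Put
\[
A=c_{11}-c_{12}-2c_{44},\qquad B=c_{12}+c_{44},\qquad c=c_{44}.
\]
If $\varrho$ is the density and $v$ is a sound velocity in the direction of a unit vector $n$, then $\varrho v^2$ is an eigenvalue of the Christoffel matrix
\[
\Gamma(n)=cI+A\operatorname{diag}(n_1^2,n_2^2,n_3^2)+B\,n\,{}^tn .
\]
We write $\langle\,\cdot\,\rangle$ for the mean over the unit sphere, and call
\[
J=\langle\,\tr\Gamma(n)^{-3/2}\,\rangle
\]
the Debye integral. It gives the constant in the $T^3$ law for the specific heat \cite{D}, \cite{BK}, \cite{SS}, and the constant in Weyl's law for the elasticity operator. For a crystal with $N$ atoms per unit volume, the Debye temperature is $(\hbar/k_B)\varrho^{-1/2}(18\pi^2N/J)^{1/3}$. We assume throughout that
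\begin{equation}\label{eq:domain}
c_{44}>0,\qquad c_{11}>|c_{12}|,\qquad c_{11}+2c_{12}+c_{44}>0 .
\end{equation}
Every stable crystal satisfies (\ref{eq:domain}). These inequalities imply the usual strong ellipticity conditions $c_{11},c_{44}>0$, $|c_{12}+c_{44}|<c_{11}+c_{44}$, so $\Gamma(n)$ is positive definite.

The integral is elementary in two cases. We have $J=2c^{-3/2}+(c+B)^{-3/2}$ if $A=0$, which is Debye's isotropic case, and $J=3/(c\sqrt{c+A})$ if $B=0$. The problem of evaluating $J$ in general goes back to Born and von K\'arm\'an \cite{BK}. It has been treated by polynomial approximation of the integrand \cite{HL}, by expansion in cubic harmonics \cite{BBW}, by numerical tables \cite{dL}, by expansion in the anisotropy \cite{Fe}, and by isotropic averaging \cite{An}; see also \cite{Gr}. As far as we know, no closed formula has been found for $AB\ne0$.

We give such a formula. Let $AB\neq0$, and put
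\[
S=A+3B,\quad T=A+3c,\quad L=A+3B+3c,\qquad \theta=\frac AS,\quad \nu=\sqrt{\frac TL}.
\]
Let $\eta_0=\theta$, and let $\eta_1,\eta_2$ be the roots of $h(\eta)=\eta^2+\theta\eta-2\theta\nu^2$, with $\eta_1<\eta_2$ if they are real. Define
\begin{equation}\label{eq:mt}
m_j=\frac{2(1-\eta_j)(\eta_j-\theta\nu)^2}{\eta_j},\qquad
t_0=1+\frac{m_2}{m_0},\quad t_1=-\frac{m_2}{m_1},\quad t_2=\frac{m_0}{m_0+m_1},
\end{equation}
and choose $k_j$ with $k_j+k_j^{-1}=4t_j-2$ and $|k_j|\ge1$. We shall see that $k_1\ne k_2$ and $|k_1|,|k_2|<|k_0|$. Thus
\[
C:\quad y^2=x(x-k_0)(x-k_1)(x-k_2)(x-k_0k_1k_2)
\]
is a curve of genus two. Put
\[
D=\int_0^{k_1}\frac{dx}{y}\int_0^{k_2}\frac{x\,dx}{y}-\int_0^{k_2}\frac{dx}{y}\int_0^{k_1}\frac{x\,dx}{y},
\]
where the two paths are simple arcs in the disc $|x|<|k_0|$ which meet only at $0$. Up to sign, $D$ does not depend on the arcs. Our main result is
\begin{equation}\label{eq:main1}
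J=\frac{A(A+2B)}{c}\left(\frac{\partial W}{\partial A}-\frac{\partial W}{\partial c}\right)-(4A+4B+6c)\frac{\partial W}{\partial c}-3W,
\end{equation}
where $W=W(A,B,c)$ is given by
\begin{equation}\label{eq:main2}
W=\frac{12\sqrt3}{\pi S\sqrt L}\,\left|\frac{t_1-t_2}{m_0}\right|^{1/2}\,\bigl|k_0k_1k_2\,D\bigr| .
\end{equation}
We also show that the genus cannot be lowered: $J$ has no expression by elementary functions and elliptic integrals with algebraic moduli (Theorem~\ref{thm:no}).

In Section~2 we define $W$ by a triple integral, prove (\ref{eq:main1}), and identify $W$ with a period of a K3 surface. In Section~3 we connect this surface with $C\times C$. Section~4 contains the proofs of (\ref{eq:main2}) and Theorem~\ref{thm:no}. The factorization of K3 periods into periods of curves is the geometric form of Clausen's identity; see \cite{CDM}. Genus one fibrations are used in \cite{ILP} to relate other surfaces to squares of curves. The last step of our reduction is a form of Hoyt's relation between twisted Legendre pencils and Kummer surfaces \cite{H}.

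\section{An expression as a period of a K3 surface}

Put $u_i=n_i^2$, and let $e_2,e_3$ be the elementary symmetric functions of $u_1,u_2,u_3$. With $a=A(A+2B)$, we have
\[
P:=\det\bigl(\Gamma(n)+(s-c)I\bigr)=s^3+(A+B)s^2+a\,s\,e_2+A^2S\,e_3 ,
\]
which is positive for $s\ge c$. From now on $W$ denotes the function
\begin{equation}\label{eq:W}
W=\I g,\qquad g(s)=\Bigl\langle\frac sP\Bigr\rangle,\qquad
\I f=\frac1\pi\int_c^\infty\frac{f(s)\,ds}{\sqrt{s-c}} .
\end{equation}
It is positive and real analytic on the domain (\ref{eq:domain}).

\begin{lemma}\label{lem:op}
The function (\ref{eq:W}) satisfies (\ref{eq:main1}).
\end{lemma}
Proof:
We use the rules $\partial_c\I=\I\partial_s$ and $2c\,\partial_c\I=\I(2s\partial_s+1)$. Put
\[
R=\langle P_s/P\rangle=(3s+2A+2B)g+a\langle e_2/P\rangle .
\]
Since $\I R=\langle\tr\Gamma^{-1/2}\rangle$, we have $cJ=-2c\,\partial_c\I R=-\I(2s\partial_s+1)R$. Moreover
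\[
(2c^2\partial_c+c)\I g=2c\,\partial_c\I(sg)=\I(2s\partial_s+1)(sg).
\]
Hence $c$ times the right-hand side of (\ref{eq:main1}) equals
\[
\I\bigl[a(\partial_A-\partial_s)g-(2s\partial_s+1)\bigl((3s+2A+2B)g\bigr)\bigr].
\]
It is therefore enough to show that
\begin{equation}\label{eq:div}
(\partial_A-\partial_s)\frac sP+(2s\partial_s+1)\frac{e_2}P
=\frac{e_2-1}{P}-\frac{s(2e_2P_s+P_A-P_s)}{P^2}
\end{equation}
has mean zero. Let $V$ be the gradient of $\frac18\sum n_i^4$ on the sphere. Then $Vu_i=u_i^2-(1-2e_2)u_i$, and
\[
Ve_2=4e_2^2-e_2-3e_3,\qquad Ve_3=(6e_2-2)e_3,\qquad \operatorname{div}V=5e_2-1 .
\]
Both $s(2e_2P_s+P_A-P_s)$ and $(6e_2-2)P-VP$ are equal to
\[
s^2(s+A+B)(6e_2-2)+as(2e_2^2-e_2+3e_3).
\]
So (\ref{eq:div}) is $-\operatorname{div}(V/P)$.
QED

\begin{lemma}\label{lem:mean}
Put $p_0=s^2(s+A+B)$, $p_1=as+A^2Sr$ and
\[
Q(s,r)=4p_0^2+(1+18r-27r^2)p_0p_1+4rp_1^2 .
\]
Then $Q>0$ for $s\ge c$, $0\le r\le 1/9$, and
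\[
W=\frac3\pi\int_c^\infty\!\!\int_0^{1/9}\frac{s\,dr\,ds}{\sqrt{(s-c)\,r\,Q(s,r)}} .
\]
\end{lemma}
Proof:
Put $r=e_3/e_2$. Then $P=p_0+p_1e_2$ and
\[
\prod_{i<j}(u_i-u_j)^2=e_2\,\chi(e_2),\qquad \chi(e)=-4e^2+(1+18r-27r^2)e-4r .
\]
It follows that
\begin{equation}\label{eq:re}
\frac{du_1\,du_2}{\sqrt{e_3}}=\pm\frac{dr\,de_2}{\sqrt{r\chi(e_2)}} .
\end{equation}
The normalized measure on the sphere induces $du_1du_2/(2\pi\sqrt{e_3})$ on the simplex $\sum u_i=1$. The discriminant of $\chi$ is $(1-r)(1-9r)^3$. The simplex covers six times the region $0\le r\le1/9$, $e_-\le e_2\le e_+$, where $e_\pm$ are the roots of $\chi$. Finally $Q=4(p_0+p_1e_-)(p_0+p_1e_+)>0$, and
\[
\int_{e_-}^{e_+}\frac{de}{(p_0+p_1e)\sqrt{\chi(e)}}=\frac{\pi}{\sqrt Q}.
\]
QED

\medskip
We now fix some terminology. The parameters $(A,B,c)$ are called \emph{generic} if they lie outside a suitable proper algebraic subset. A $2$-form containing a square root is regarded as a rational form on the corresponding double cover. We write $\omega\sim\omega'$ if the two surfaces are joined by a chain of dominant rational maps of surfaces, in either direction, under which the forms correspond up to factors in $\overline\Q^\times$.

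Suppose that $\omega$ is holomorphic on a smooth projective model. We denote by $\Per(\omega)\subset\C$ the $\overline\Q$-span of its integrals over the $2$-cycles of that model. If $\omega\sim\omega'$, then $\omega'$ is also holomorphic and $\Per(\omega)=\Per(\omega')$. Indeed, under a surjective morphism of smooth projective surfaces a rational $2$-form is holomorphic if and only if its pull-back is, and the induced map on rational homology is surjective.

Put
\[
\kappa=\theta\nu,\qquad b=\theta(\theta+2\nu^2),\qquad
\ell_1=1-3p+2q,\qquad \ell_2=1-bp+2\kappa^2q,
\]
and
\[
\omega=\frac{dp\,dq}{\sqrt{\ell_1\ell_2\,(p^3-q^2)}} .
\]
Note that $\eta^3-b\eta+2\kappa^2=(\eta-\eta_0)(\eta-\eta_1)(\eta-\eta_2)$.

\begin{lemma}\label{lem:K3}
For generic parameters, $\omega$ is the holomorphic $2$-form of a K3 surface. Its class lies in $\T\otimes\C$, where $\T$ is a non-degenerate subspace of the rational cohomology, of dimension $4$ and of discriminant $2$ modulo squares. In particular $\dim_{\overline\Q}\Per(\omega)\le4$.
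\end{lemma}
Proof:
The branch curve is the sextic formed by the cuspidal cubic, the lines $\ell_1=0$, $\ell_2=0$, and the line at infinity. The cusp is of type $A_2$. The line at infinity is the flex tangent, and gives an $A_5$. At $(p,q)=(t^2,t^3)$ we have $\ell_1=(1-t)^2(1+2t)$, which gives an $A_3$ and a node. The line $\ell_2=0$ meets the cubic in three nodes, and the three lines meet each other in three more.

All these singularities are simple, so the minimal resolution of the double plane is a K3 surface. The exceptional curves and the pull-back of a line span a lattice of signature $(1,17)$, whose determinant is $-2\cdot3\cdot6\cdot4\cdot2^7$. We take for $\T$ its orthogonal complement.
QED

\begin{proposition}\label{prop:period}
For generic parameters in (\ref{eq:domain}), we have $\pi S\sqrt L\,W\in\Per(\omega)$.
\end{proposition}
Proof:
Let $\omega'$ be the integrand in Lemma~\ref{lem:mean}. We first show that $\pi W\in\Per(\omega')$. Put $\mu=1/s$ and $\tilde Q=\mu^6Q$. Then $\omega'=\pm\mu\,d\mu\,dr/Y$ on the surface
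\[
Y^2=\mu(1-c\mu)\,r\,\tilde Q .
\]
The polynomial $\tilde Q$ is positive on the closed rectangle $[0,1/c]\times[0,1/9]$. Three sides of the rectangle lie on the branch curve. Hence the difference of its two lifts is a $2$-chain with boundary on $r=1/9$, and the integral of $\omega'$ over this chain is $\pm2\pi W/3$.

Now $Q(s,1/9)=4(p_0+p_1/3)^2$, so the curve $r=1/9$ on the surface is rational. We resolve the two nodes at the corners on $r=0$. The boundary of the chain then consists of closed loops on rational curves, namely this curve and the two exceptional curves. Each loop bounds a $2$-chain in its curve, on which a holomorphic $2$-form vanishes. Thus $\pi W\in\Per(\omega')$, provided that $\omega'$ is holomorphic.

It remains to prove $\omega'\sim\omega/(S\sqrt L)$. By (\ref{eq:re}) and the identity $p_1^2\chi(-p_0/p_1)=-Q$, we have
\[
\omega'\sim\Res_{P=0}\frac{s\,ds\,du_1\,du_2}{P\sqrt{(s-c)e_3}} .
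\]
The substitution $w_i=s/(s+Au_i)$ $(i=1,2,3)$ is birational, since $A/s=\sum w_i^{-1}-3$. Let $E_1,E_2,E_3$ be the elementary symmetric functions of the $w_i$, and put $G=(TE_3-cE_2)\prod(1-w_i)$. Then
\[
P=\frac{s^3(S-BE_1)}{AE_3},\qquad (s-c)e_3=\frac{s^4G}{A^4E_3^2},\qquad
ds\,du_1\,du_2=\pm\frac{s^4\,dw_1\,dw_2\,dw_3}{A^3E_3^2}.
\]
So $\omega'\sim dw_1dw_2/(B\sqrt G)$ on the plane $E_1=S/B=3/(1-\theta)$. On this plane we write
\[
w_i=\frac{1-\theta\xi_i}{1-\theta},\qquad \prod_i(\xi-\xi_i)=\xi^3-3p\,\xi+2q .
\]
Using $T=L\nu^2$ and $3c(1-\theta)=L(\nu^2-\theta)$, we find
\[
\prod(1-w_i)=-\frac{\theta^3\ell_1}{(1-\theta)^3},\qquad
TE_3-cE_2=\frac{L\theta\,\ell_2}{(1-\theta)^3}.
\]
Also $d\xi_1d\xi_2$ is a numerical multiple of $dp\,dq/\sqrt{p^3-q^2}$, and $(1-\theta)/B=3/S$. The assertion follows.
QED

\section{Reduction to a curve of genus two}

The parameters are generic in this section. A curve of genus one over $\C(v)$ has a non-constant map to its Jacobian, $x\mapsto[nx-Z]$, where $Z$ is a rational divisor of degree $n>0$. This map multiplies the invariant differential $\varpi$ by $n$. Hence the $\sim$-class of $dv\wedge\varpi$ is unchanged when we pass to the Jacobian.

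We need the classical formula for the Jacobian of a smooth plane cubic. See \cite{ART} for the equation, and \cite{Fi} for the compatibility with differentials. For
\[
f=\alpha_0x^3+\alpha_1x^2y+\alpha_2xy^2+\alpha_3y^3+\beta_0x^2+\beta_1y^2+\gamma
\]
with the differential $\Res(dx\,dy/f)$, the Jacobian is
\begin{equation}\label{eq:jac}
Y^2=4X^3-4\beta_0\beta_1X^2+4\gamma HX+\gamma^2\Delta-4\gamma M
\end{equation}
with the differential $dX/Y$, where
\begin{align*}
H&=\beta_1(\alpha_1^2-3\alpha_0\alpha_2)+\beta_0(\alpha_2^2-3\alpha_1\alpha_3),\\
\Delta&=\alpha_1^2\alpha_2^2-4\alpha_0\alpha_2^3-4\alpha_3\alpha_1^3+18\alpha_0\alpha_1\alpha_2\alpha_3-27\alpha_0^2\alpha_3^2,\\
M&=\beta_1(\alpha_0\beta_1-\alpha_2\beta_0)^2+\beta_0(\alpha_3\beta_0-\alpha_1\beta_1)^2 .
\end{align*}

\begin{lemma}\label{lem:cubic}
Put $m=m_0+m_1+m_2$, $g_0=(x-m_0)(x-m_1)(x-m_2)$ and $g_1=x^2(x-m)$. Then
\[
\omega\sim\frac{dx\,dX}{\sqrt{X(X-g_0)(X-g_1)}} .
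\]
Moreover
\begin{equation}\label{eq:sym}
m_1+m_2=-\theta(2+\theta)(1+2\nu)^2,\qquad
m_0m_1+m_0m_2+m_1m_2=4(1-\kappa)^2(3\kappa^2-b).
\end{equation}
\end{lemma}
Proof:
Replacing $q$ by $\tau=-\ell_1/\ell_2$, we get
\[
\omega\sim\frac{dp\,d\tau}{\sqrt{\tau F}},\qquad
F=4(1+\kappa^2\tau)^2p^3-\bigl(1+\tau-(3+b\tau)p\bigr)^2 .
\]
Put $d_0=1+2\kappa$, $d_1=\kappa(\kappa+2)$ and
\[
\lambda_0=x+d_0y+3z,\qquad \lambda_1=-d_1x-\kappa^2y+bz .
\]
Consider the surface in $\mathbf P^4$ given by
\[
\tau x^2+\sigma y^2=4z^3,\qquad \sigma\lambda_0+\tau\lambda_1=\sigma\tau .
\]
The degrees add up to $5$, so its residue form is the same in all affine charts, up to sign. We compute it in two charts.

In the chart $\sigma=1$, the second equation reads
\[
(1-d_1\tau)x+(d_0-\kappa^2\tau)y=\tau-(3+b\tau)z .
\]
The residue form is $\pm dz\,d\tau/(2Y)$, where $Y=\tau(d_0-\kappa^2\tau)x-(1-d_1\tau)y$. The identity
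\[
(1-d_1\tau)^2+\tau(d_0-\kappa^2\tau)^2=(1+\tau)(1+\kappa^2\tau)^2
\]
gives
\[
Y^2=4(1+\tau)(1+\kappa^2\tau)^2z^3-\tau\bigl(\tau-(3+b\tau)z\bigr)^2 .
\]
With $z=\tau p/(1+\tau)$ this becomes $Y^2=\tau^3F/(1+\tau)^2$. So the residue form is equivalent to $\omega$.

In the chart $z=1$, we replace $\tau,\sigma$ by $v=\lambda_0/\tau$ and $v'=\lambda_1/\sigma$. The second equation becomes $v'=1-v$, and the residue form is
\[
\pm dv\wedge\Res\frac{dx\,dy}{f},\qquad f=v'x^2\lambda_0+vy^2\lambda_1-4vv' .
\]
We apply (\ref{eq:jac}) with $(\alpha_i)=(v',d_0v',-d_1v,-\kappa^2v)$, $(\beta_i)=(3v',bv)$ and $\gamma=-4vv'$. Since $v+v'=1$ and $d_0^2d_1^2+18\kappa^2d_0d_1-27\kappa^4=4\kappa^2d_0^3+4d_1^3$, we obtain
\begin{align*}
H&=vv'\bigl[v'd_0(bd_0+9\kappa^2)+3vd_1(b+d_1)\bigr],\\
\Delta&=4vv'\bigl[v'\kappa^2d_0^3+vd_1^3\bigr],\\
M&=(vv')^2\bigl[3v'(bd_0+3\kappa^2)^2+vb(b+3d_1)^2\bigr].
\end{align*}
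With $X=vv'\xi$, the Jacobian is therefore $Y^2=4(vv')^3(v'G_0+vG_1)$, where
\begin{align*}
G_0&=\xi^3-3b\xi^2-4d_0(bd_0+9\kappa^2)\xi+16\kappa^2d_0^3+12(bd_0+3\kappa^2)^2,\\
G_1&=\xi^3-3b\xi^2-12d_1(b+d_1)\xi+16d_1^3+4b(b+3d_1)^2 .
\end{align*}
Comparing the symmetric functions of the roots, we see that
\[
G_0=\prod_{j=0}^2\Bigl(\xi-\frac{6\kappa^2}{\eta_j}-2d_0\eta_j\Bigr),\qquad
G_1=(\xi-2b-2d_1)^2(\xi+b+4d_1).
\]
From $b=\eta_j^2+2\kappa^2/\eta_j$ we get
\begin{equation}\label{eq:mj}
m_j=\frac{6\kappa^2}{\eta_j}+2d_0\eta_j-2b-2d_1=b-2d_1+2d_0\eta_j-3\eta_j^2 .
\end{equation}
Thus $G_i=g_i$ in the variable $x=\xi-2b-2d_1$, and
\[
\omega\sim\frac{dv\,dx}{\sqrt{vv'(v'g_0+vg_1)}} .
\]
Taking $v'g_0+vg_1$ as a new variable in place of $v$ proves the first assertion. The first equation of (\ref{eq:sym}) follows from $m=-3b-6d_1$ and $m_0=2\theta(1-\theta)(1-\nu)^2$. The second is the coefficient of $\xi$ in $G_0-G_1$.
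QED

\begin{proposition}\label{prop:CC}
Put $\Lambda=k_0k_1k_2\sqrt{(t_1-t_2)/m_0}$. Then
\[
\omega\sim\Lambda\,\frac{(x_2-x_1)\,dx_1\,dx_2}{y_1y_2}\qquad\text{on } C\times C .
\]
Consequently $\Per(\omega)$ is spanned by the numbers $\Lambda D_{\gamma\delta}$, where $\gamma,\delta$ are $1$-cycles on $C$ and
\[
D_{\gamma\delta}=\int_\gamma\frac{dx}y\int_\delta\frac{x\,dx}y-\int_\delta\frac{dx}y\int_\gamma\frac{x\,dx}y .
\]
\end{proposition}
Proof:
In Lemma~\ref{lem:cubic}, put $X=x(x-m_1)w$, $z=x-w$ and $z_0=m_0+m_2$. Then
\begin{align*}
X-g_1&=-x\,\bigl[w(z-z_0)+z(z-m)\bigr],\\
X-g_0&=-(x-m_1)\bigl[w(z-z_0)+(z-m_0)(z-m_2)\bigr].
\end{align*}
Next we define $t$ by $w(z-z_0)=-t(z-m)(z-m_2)$. This gives
\[
\omega\sim\frac{dt\,dz}{\sqrt{t\,(z-z_0)\bigl(z-t(z-m_2)\bigr)\bigl(z-m_0-t(z-m)\bigr)}} .
\]
In the variable $\zeta=(1-t)(z-z_0)$, we obtain
\[
\omega\sim\frac{dt}{\sqrt{t(t-1)}}\;\frac{d\zeta}{\sqrt{\zeta\,(\zeta-m_0(t-t_0))\,(\zeta+m_1(t-t_1))}} .
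\]
The cyclic differences of the roots of this cubic in $\zeta$ are
\[
m_0(t-t_0),\qquad m_1(t-t_1),\qquad -(m_0+m_1)(t-t_2).
\]
Their sum is zero. So they equal $m_0/(t_1-t_2)$ times $(t_{j+1}-t_{j+2})(t-t_j)$, with indices modulo $3$. Let $\varphi_t(\zeta)$ be a monic cubic whose roots have the differences $(t_{j+1}-t_{j+2})(t-t_j)$. Rescaling $\zeta$, we conclude that
\begin{equation}\label{eq:leg}
\omega\sim\sqrt{\frac{t_1-t_2}{m_0}}\;\frac{dt\,d\zeta}{\sqrt{t(t-1)\varphi_t(\zeta)}} .
\end{equation}

We turn to $C\times C$. Put $k_3=k_0k_1k_2$, $\sigma=x_1+x_2$ and $u=x_1x_2/k_3$. Then
\[
(y_1y_2)^2=k_3^3\,u\prod_{i=0}^3(\sigma-s_i),\qquad s_i=k_i+\frac{k_3u}{k_i},
\]
and $(x_2-x_1)dx_1dx_2=\pm k_3\,d\sigma\,du$. A M\"obius transformation sending $s_3$ to infinity turns $d\sigma/\sqrt{\prod(\sigma-s_i)}$ into the differential of a monic cubic. The differences of its roots are, up to sign, $(s_1-s_2)(s_3-s_0)$ and the two analogous products. If $u+u^{-1}=4t-2$, then
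\[
(s_1-s_2)(s_3-s_0)=16\,k_3u\,(t_1-t_2)(t-t_0),
\]
and similarly after permuting $0,1,2$. Since $du/u=\pm dt/\sqrt{t(t-1)}$, we get
\[
\frac{(x_2-x_1)\,dx_1\,dx_2}{y_1y_2}\sim\frac1{k_3}\,\frac{du\,d\zeta}{u\sqrt{\varphi_t(\zeta)}}
\sim\frac1{k_3}\,\frac{dt\,d\zeta}{\sqrt{t(t-1)\varphi_t(\zeta)}} .
\]
Together with (\ref{eq:leg}), this proves the first assertion. The second follows from the K\"unneth formula.
QED

\section{The Debye integral}

In the variables $A,B,c$, the domain (\ref{eq:domain}) is defined by the positivity of $c$, $A+2c$, $A+2B$ and $A+3B$. Its part with $AB\ne0$ is the disjoint union of three convex regions
\[
U_1:\ A>0,\ B>0,\qquad U_2:\ A>0>B,\qquad U_3:\ A<0<B .
\]
Each is preserved when $c$ increases with $A$ and $B$ fixed.

\begin{lemma}\label{lem:branch}
On each $U_i$ the quantities (\ref{eq:mt}) are well defined, the $k_j$ can be chosen real analytic, and
\[
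k_1\ne k_2,\qquad |k_1|,|k_2|<|k_0| .
\]
The choices left open in Section~1 affect $(k_0,k_1,k_2)$ only by complex conjugation.
\end{lemma}
Proof:
Put $\rho_j=|t_j|+|t_j-1|=(|k_j|+|k_j|^{-1})/2$. We have to show $\rho_1,\rho_2<\rho_0$. We use the identities
\[
1-\theta=\frac{3B}S,\qquad 1-\nu^2=\frac{3B}L,\qquad \nu^2-\theta=\frac{9Bc}{SL},\qquad 2+\theta=\frac{3(c_{11}+c_{12})}S,
\]
\[
h(1)=\frac{9Bc_{11}}{SL},\qquad b-3\kappa^2=\frac{9AB(c_{11}-c_{12})}{S^2L},
\]
\[
\theta+8\nu^2=\frac{9\bigl((c_{11}-c_{12})S+(c_{11}+c_{12})c\bigr)}{SL}.
\]
They show that $\kappa\ne1$. By (\ref{eq:sym}), the number $\varepsilon=m_0m_1+m_0m_2+m_1m_2$ is non-zero and has the sign of $-AB$. Since $t_1-t_2=-\varepsilon/(m_1(m_0+m_1))$, it follows that $k_1\neq k_2$. The denominators are seen to be non-zero in each case below.

On $U_1$ we have $0<\theta<\nu^2<1$ and $h(\theta)<0<h(1)$. Thus $\eta_1<0<\kappa<\theta<\eta_2<1$, and $m_0,m_2>0>m_1$. By (\ref{eq:mj}),
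\[
m_2-m_0=(\eta_2-\theta)(2+4\kappa+3\eta_1).
\]
To see that the last factor is positive, consider
\[
\psi(\theta)=\tfrac92\,h\bigl(-\tfrac{2+4\theta\nu}3\bigr)=2-(3-8\nu+9\nu^2)\theta+\nu(8\nu-6)\theta^2 .
\]
Its derivative is affine in $\theta$, with $\psi'(0)<0$ and $\psi'(1)=(7\nu+3)(\nu-1)<0$. Hence
\[
\psi(\theta)>\psi(\nu^2)=(1-\nu)^2(1+2\nu)(2+3\nu^2+4\nu^3)>0,
\]
so that $-(2+4\kappa)/3<\eta_1$. Thus $m_2>m_0$, and $|m_1|=m_2+\theta(2+\theta)(1+2\nu)^2>2m_0$. It follows that $t_0>2$, $0<t_1<1$ and $-1<t_2<0$. Therefore $\rho_1,\rho_2<3<\rho_0$.

On $U_2$ we have $\theta>\nu^2>1$ and $h(1)<0<h(\kappa)$. Thus $\eta_1<0$ and $1<\eta_2<\kappa$, and all $m_j$ are negative. By (\ref{eq:mj}), $m_2-m_1=(\eta_2-\eta_1)(2+4\kappa+3\theta)>0$. Hence
\[
|m_1|>\tfrac12\theta(2+\theta)(1+2\nu)^2>|m_0| .
\]
So $t_1<0<t_2<1<t_0$, and $\rho_2=1<\rho_1=1+2m_2/m_1<1+2m_2/m_0=\rho_0$.

On $U_3$ the roots $\eta_1,\eta_2$ are not real. We have $m_2=\overline{m}_1$, $m_0<0<m_1+m_2$ and $\varepsilon>0$. Therefore
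\[
|m_1|^2>|m_0|(m_1+m_2),\qquad |m_0+m_1|^2=m_0^2+\varepsilon>m_0^2 .
\]
These inequalities show that
\[
\rho_1=1+\frac{m_1+m_2}{|m_1|}\quad\text{and}\quad\rho_2=\frac{|m_0|+|m_1|}{|m_0+m_1|}
\]
are smaller than $1+|m_1/m_0|$, while $\rho_0=(|m_1|+|m_0+m_1|)/|m_0|$ is larger. Since $\operatorname{Re}m_1>0>m_0$, none of the $t_j$ lies in $[0,1]$.

In each region, every $t_j$ either stays outside $[0,1]$ or stays inside $(0,1)$. This gives the analyticity. On $U_1$ and $U_2$ the only choice is that of the one non-real $k_j$, and on $U_3$ it is the order of $\eta_1,\eta_2$.
QED

\medskip
The part of $C$ over the disc $|x|<|k_0|$ is thus a torus with one hole. The two arcs in the definition of $D$ lift to a basis of its first homology. Hence $D_{\gamma\delta}=\pm4D$ for every basis $\gamma,\delta$ of this group, and $(\Lambda D)^2$ is real analytic on each $U_i$.

\begin{theorem}\label{thm:main}
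If (\ref{eq:domain}) holds and $AB\ne0$, then the function (\ref{eq:W}) is given by (\ref{eq:main2}). Hence the Debye integral is given by (\ref{eq:main1}) and (\ref{eq:main2}).
\end{theorem}
Proof:
Fix one of the regions $U_i$. We work on a subset $U$ of it in which $(A,B)$ ranges over a small open box and $c$ over all sufficiently large values.

We first let $c\to\infty$ with $A,B$ fixed. Then $\theta$ is fixed, $\nu\to1$, and
\[
m_0=2\theta(1-\theta)(1-\nu)^2\to0,\qquad m_1m_2\to-8\theta(1-\theta)^3 .
\]
So $k_0\to\infty$ with $k_0m_0/(4m_2)\to1$, and $k_2\to-1$. Also $k_1$ tends to a limit $k\ne0,-1$. This limit is a non-constant function of $\theta$, because
\[
2-t_1-t_1^{-1}=\frac{(m_1+m_2)^2}{m_1m_2}\to-\frac{81\,\theta(2+\theta)^2}{8(1-\theta)^3}.
\]
Put $y=k_0\sqrt{k_1k_2}\,\tilde y$, so that
\[
\tilde y^2=x(x-k_1)(x-k_2)\Bigl(1-\frac x{k_0}\Bigr)\Bigl(1-\frac{x}{k_0k_1k_2}\Bigr).
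\]
Let $\tilde D_{\gamma\delta}$ be the determinant formed with $\tilde y$. Then $\Lambda D_{\gamma\delta}=\tilde\Lambda\tilde D_{\gamma\delta}$, where $\tilde\Lambda=k_0^{-1}\sqrt{(t_1-t_2)/m_0}$. The product $\tilde\Lambda\sqrt{k_0}$ has a finite non-zero limit. Since $(1-\nu)/(1-\theta)=S/(L(1+\nu))$, we also have
\[
|\tilde\Lambda|=\frac14\Bigl|\frac{m_0}{m_1m_2}\Bigr|^{1/2}(1+o(1))=\frac{S}{16L}(1+o(1)).
\]

Let $\varpi_1,\varpi_2$ be the periods of $dx/y$ over a homology basis of the elliptic curve $y^2=x(x-k)(x+1)$. We represent this basis by loops avoiding the branch points. It gives cycles $\gamma_1,\gamma_2$ on $C$ along which $x$ stays bounded. Legendre's relation shows that $|\tilde D_{\gamma_1\gamma_2}|\to8\pi$. On the other hand, (\ref{eq:W}) gives $2c^{3/2}W\to1$. Thus
\begin{equation}\label{eq:asym}
|\Lambda D|=\frac{\pi S}{8L}(1+o(1)),\qquad S\sqrt L\,W=\frac{3\sqrt3\,S}{2L}(1+o(1)).
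\end{equation}
In particular both tend to $0$.

In the variable $\xi=k_0k_1/x$ we have
\[
\frac{x\,dx}{\tilde y}=\sqrt{k_0k_1}\;\frac{(1+o(1))\,d\xi}{\sqrt{\xi(\xi-k)(\xi+1)}},\qquad
\frac{dx}{\tilde y}=O(|k_0|^{-1/2})\,d\xi ,
\]
uniformly on the same loops. So these loops, read in the variable $\xi$, give two more cycles $\delta_1,\delta_2$ on $C$, and
\begin{equation}\label{eq:mixed}
\Lambda D_{\gamma_i\delta_j}\to \phi\,\varpi_i\varpi_j ,
\end{equation}
where $\phi=\phi(A,B)\ne0$ does not depend on $i,j$. The ratio $\varpi_2/\varpi_1$ is not constant. Hence the limits (\ref{eq:mixed}) for $i\le j$ are three linearly independent functions of $(A,B)$.

Now consider the five analytic functions
\begin{equation}\label{eq:five}
\pi S\sqrt L\,W,\qquad \Lambda D,\qquad \Lambda D_{\gamma_1\delta_1},\qquad \Lambda D_{\gamma_1\delta_2},\qquad \Lambda D_{\gamma_2\delta_2}
\end{equation}
on $U$. By Propositions~\ref{prop:period} and \ref{prop:CC}, their values at a generic point lie in $\Per(\omega)$. By Lemma~\ref{lem:K3}, these values satisfy a non-trivial linear relation over $\overline\Q$. There are only countably many such relations. By Baire's theorem one of them holds on an open set, and hence on all of $U$.

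We let $c\to\infty$ in this relation. By (\ref{eq:asym}) and (\ref{eq:mixed}), the last three coefficients vanish. Therefore $S\sqrt L\,W$ is a constant multiple of $\Lambda D$ on $U$. By (\ref{eq:asym}), the constant has absolute value $12\sqrt3/\pi$. The square of this identity extends to $U_i$ by analyticity. Since $W>0$, we obtain (\ref{eq:main2}). Lemma~\ref{lem:op} gives (\ref{eq:main1}).
QED

\begin{remark}
The absolute values in (\ref{eq:main2}) only remove a locally constant phase. Carrying out the differentiations in (\ref{eq:main1}) therefore expresses $J$ as a linear combination, with algebraic coefficients, of the $2\times2$ minors of the matrix $\bigl(\int_0^{k_i}x^jdx/y\bigr)$, where $i=1,2$ and $0\le j\le3$.
\end{remark}

\begin{remark}
The face-centred cubic crystal with central forces between nearest neighbours has $(c_{11},c_{12},c_{44})=(2,1,1)$ in suitable units. Here $\theta=-1/5$, $\nu=1/2$, $m_0=-3/25$, and
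\[
t_0=-5-\frac{5i}2,\qquad t_1=-\frac{119+120i}{169},\qquad t_2=-\frac{4+2i}{25}.
\]
Both (\ref{eq:main2}) and (\ref{eq:W}) give $W\approx0.362$.
\end{remark}

Finally we show that elliptic integrals do not suffice. Start from a finite extension $F_0$ of $\C(A,B,c)$. Let $F_1$ be obtained by adjoining the complete integrals of the first and second kind of finitely many elliptic curves defined over $F_0$. We call a meromorphic germ \emph{elliptic} if it lies in a field obtained from such an $F_1$ by adjoining, finitely many times, an algebraic element, a primitive, or the exponential of a primitive.

This class contains the elementary functions. By variation of constants in the Picard--Fuchs equations, it also contains the complete and incomplete elliptic integrals of all three kinds whose moduli, parameters and limits are algebraic functions of the elastic constants.

\begin{theorem}\label{thm:no}
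No germ of the function $J(A,B,c)$ is elliptic.
\end{theorem}
Proof:
We may take the germ at a generic point of some $U_i$. Over a Zariski open set of parameters, the spaces $\T$ of Lemma~\ref{lem:K3} form a variation of Hodge structure. We shrink the base and pass to finite covers freely.

The last four functions in (\ref{eq:five}) are linearly independent over $\C$, by (\ref{eq:asym}) and (\ref{eq:mixed}). By Proposition~\ref{prop:CC} and Baire's theorem, each is the period of $\omega$ along a flat section of $\T\otimes\C$. So the map which sends a flat section to its period is injective.

Let $\mathcal G\subset SO(\T)$ be the identity component of the Zariski closure of the monodromy group. It is a semisimple $\Q$-group \cite[4.2.9]{De2}, and its invariants form a constant sub-Hodge structure \cite[4.1.2]{De2}. Suppose that the invariants are non-zero. If they are of type $(1,1)$, their periods vanish. Otherwise they contain the line $H^{2,0}$, which is then constant, and all periods are proportional. Both cases contradict the injectivity.

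Since the discriminant of $\T$ is $2$, the two ideals of $\mathfrak{so}(\T)\otimes\C=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ are defined over $\Q(\sqrt2)$ and are conjugate to each other. So $\mathfrak{so}(\T)$ is simple over $\Q$, and neither ideal is the Lie algebra of $\mathcal G$. Every other proper semisimple subalgebra is zero or the graph of an isomorphism, and has a non-zero invariant in $\T\otimes\C=\C^2\otimes\C^2$. Hence $\mathcal G=SO(\T)$.

Let $\mathcal E_1,\dots,\mathcal E_l$ be the elliptic curves which define $F_1$. Let $\mathcal H$ be the Zariski closure of the monodromy on $\T\oplus\bigoplus H^1(\mathcal E_j,\Q)$. Enlarging $F_0$, we may assume that $\sqrt L\in F_0$ and that $\mathcal H$ is connected. Then $\mathcal H$ is a semisimple $\Q$-group which maps onto $SO(\T)$. Gauss--Manin connections have regular singularities, so $\mathcal H(\C)$ is the differential Galois group over $F_0$ \cite{De1}, \cite{K}. The Galois group over $F_1$ is the kernel $\mathcal N$ of $\mathcal H\to\prod SL(H^1(\mathcal E_j))$.

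The image of $\mathcal N$ in $SO(\T)$ is a normal $\Q$-subgroup, so it is finite or the whole group. If it were finite, $\mathfrak{so}(\T)$ would be a quotient, hence an ideal, of a semisimple subalgebra of $\mathfrak{sl}_2(\Q)^{\oplus l}$. Being simple, it would then embed into $\mathfrak{sl}_2(\Q)$, although its dimension is $6$. Thus the periods of $\omega$ have Galois group $SO_4(\C)$ over $F_1$.

Each further step in the definition of an elliptic germ is contained in a Picard--Vessiot extension with finite or abelian group. The group $SO_4(\C)$ is connected and perfect. So it remains the Galois group of the periods over the last field of the tower.

By Lemma~\ref{lem:op} and Theorem~\ref{thm:main}, $J$ is obtained from a period of $\omega$ by a differential operator with coefficients in $F_0$. Applied to all periods, this operator gives a non-zero equivariant map on the irreducible module $\T\otimes\C$. Such a map is injective. Therefore $J$ is not fixed by the Galois group, and does not lie in the last field of the tower.
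QED

\end{document}
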